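\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathcal P}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\De{\Delta}
\def\eps{\epsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Saturation up to one root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple Lie group. Let $\la,\mu,\nu$ be dominant weights which satisfy the generalized triangle inequalities and whose sum lies in the root lattice. We prove that if $\la$ is regular, then $(V_{\la+\de}\otimes V_\mu\otimes V_\nu)^G\ne0$ for a small element $\de$ of the root lattice. For $G_2$, $F_4$, $E_6$ and $E_7$ the correction $\de$ is zero or a single positive root, and for $E_8$ it has squared length at most $4$. No dilation of the weights is needed. We also show that the tensor product semigroup of $F_4$ cannot be described without congruences, which disproves one part of a conjecture of Kapovich and Millson.
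\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple Lie group with root system $R$, root lattice $Q$, weight lattice $P$ and positive chamber $\De$. We write $V_\la$ for the irreducible representation of highest weight $\la$. Following \cite{KM1}, put
$$
Tens(G)=\{(\la,\mu,\nu)\in(\De\cap P)^3: (V_\la\otimes V_\mu\otimes V_\nu)^G\ne0\}.
$$
This semigroup generates a rational polyhedral cone $\P(G)\subset\De^3$ with nonempty interior, which is cut out by the generalized triangle inequalities \cite{BS,KLM}. It is also contained in the lattice
$$
\La=\{(\la,\mu,\nu)\in P^3:\la+\mu+\nu\in Q\}.
$$
The saturation problem asks how far $Tens(G)$ is from $\P(G)\cap\La$. Our main result is that, when one of the three weights is regular, the distance is no more than about the length of a root.

Call $\de\in Q$ {\em small} if $|\be^\vee(\de)|\le2$ for every root $\be$. For the exceptional groups we ask for more. In types $G_2,F_4,E_6,E_7$ a small vector is required to be zero or a root. In type $E_8$, with roots of squared length $2$, it is required to have squared length at most $4$.

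\begin{thm}\label{main}
Let $(\la,\mu,\nu)\in\P(G)\cap\La$ and suppose that $\la$ is regular. Then there is a small vector $\de$, which is a (possibly empty) sum of positive roots, such that $\la+\de$ is dominant and
$$
(\la+\de,\mu,\nu)\in Tens(G).
$$
\end{thm}

The weights $\mu$ and $\nu$ are arbitrary, and the triple may lie on the boundary of $\P(G)$ or anywhere near it. One cannot always take $\de=0$: the exceptional triples for $Sp(4,\C)$ and $G_2$ found in \cite{KM1} include triples with a regular weight. Slightly further from the walls of $\De$, the corrections surround $\la$.

\begin{thm}\label{hull}
Let $(\la,\mu,\nu)\in\P(G)\cap\La$ and suppose that $\al^\vee(\la)\ge2$ for every simple root $\al$. Then $\la$ lies in the convex hull of the weights $\la+\de$ with $\de$ small and $(\la+\de,\mu,\nu)\in Tens(G)$.
\end{thm}

Thus the triangle inequalities, which need not produce the trivial representation, produce one of a few fixed representations.

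\begin{cor}\label{adjoint}
Under the hypotheses of Theorem \ref{main}, the product $V_\la\otimes V_\mu\otimes V_\nu$ contains an irreducible representation with small highest weight. In particular, it contains the trivial or the adjoint representation if $G=E_6$ or $E_7$, and a representation of dimension $1$, $248$ or $3875$ if $G=E_8$.
\end{cor}

\medskip
We now recall what was known. Kapovich and Millson \cite[Conjecture 1.4]{KM1} conjectured that
\begin{enumerate}
\item $Tens(G)=\P(G)\cap\La$ if $R$ is simply-laced;
\item for every $G$, the two sets contain the same triples of regular weights;
\item if $P=Q$, then $Tens(G)$ is a finite union of sets of lattice points defined by linear inequalities alone.
\end{enumerate}
Part (1) is the theorem of Knutson and Tao \cite{KT} in type $A$. It was verified for $Spin(8)$ in \cite{KKM} and for $Spin(10)$ and $Spin(12)$ in \cite{Kiers}. A recent preprint \cite{O} proves it for all $Spin(2n)$.

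For the other groups the general results in print are of two kinds. The first kind dilates the triple. By \cite{KM2}, $k^2\si\in Tens(G)$ for every $\si\in\P(G)\cap\La$, where $k$ is the least common multiple of the coefficients of the highest root; for $E_8$ this factor is $3600$. In types $B$ and $C$ the factor $2$ suffices \cite{BK,Sam,HS}. The second kind requires the triple to be far from the whole boundary of $\P(G)$ \cite[Theorem 1.2]{KM1}. Theorem \ref{main} needs neither a dilation nor any distance from the triangle inequalities. In section \ref{conseq} we use it to give a short explicit translate of $\P(G)$ on which saturation holds, for each exceptional group.

Our theorems fall short of parts (1) and (2) of the conjecture. We do not prove that $\de$ can be taken to be zero in types $E_6,E_7,E_8$, and we say nothing about triples of three singular weights. Part (3) is false, for an elementary reason.

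\begin{prop}\label{F4}
For $G=F_4$, the set $Tens(G)$ is not a finite union of subsets of $P^3$ defined by linear inequalities.
\end{prop}

\medskip
The proof of Theorem \ref{main} uses Littelmann's path model. A point of $\P(G)$ gives a path with real break points. We choose such a path with as few folds as possible, and then move its origin to a special vertex, which makes the folds integral. The difficulty is that an integral folded path is in general only a Hecke path in the sense of \cite{KM2}, and a Hecke path need not give an invariant. We overcome this by a count of lengths (Lemma \ref{auto}), which shows that every path met during the motion has saturated chains.

Several ingredients come from earlier work. Maximizing an area to obtain a path whose folds are independent Bruhat covers, and reordering simultaneous folds during a deformation, are ideas from the type $D$ proof in \cite{O}. The vertex $y$ of section \ref{proofs} is the analogue of the fixed vertex of \cite{KLM}. The count in Lemma \ref{count} is modeled on the dimension of a gallery in \cite{GL}.

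\section{Folded paths and the path model}

\subsection{Root systems and the Bruhat order}

Let $V$ be the Euclidean space spanned by $R$, and put $r=\dim V$. Let $W$ be the Weyl group, with length function $\ell$ and Bruhat order $>$. Let $\rho$ be half the sum of the positive roots.

A {\em wall} is a hyperplane $\{\be^\vee=n\}$ with $\be\in R$ and $n\in\Z$. The reflections in the walls generate $W_{aff}=Q\rtimes W$. The special vertices of the resulting simplicial complex are the points of $P$, and every alcove has a special vertex. For $y\in V$ let $R_y=\{\be\in R:\be^\vee(y)\in\Z\}$, and let $W_y\subset W$ be the Weyl group of $R_y$. Since the stabilizer of $y$ in $W_{aff}$ is generated by reflections \cite{Bou}, we have
\begin{equation}\label{stab}
W_y=\{c\in W: cy-y\in Q\}.
\end{equation}

If $\be$ is a positive root and $\mu$ is a regular dominant vector, then $s_\be u<u$ if and only if $\be^\vee(u\mu)<0$. We use the following form of Dyer's theorem that every reflection order admits an increasing maximal chain in every Bruhat interval \cite{Dyer}.

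\begin{thm}[Dyer]\label{dyer}
Let $W'$ be a finite Weyl group with a positive system, $\eta$ a regular dominant vector, and $f$ a linear functional. If $x>x'$ in $W'$, then there is a chain of covers $x=x_0>\dots>x_m=x'$, with $x_i=x_{i-1}s_{\ga_i}$ and $\ga_i$ positive, along which $f(\ga_i)/\<\eta,\ga_i\>$ is weakly increasing. The same holds with $x_i=s_{\ga_i}x_{i-1}$.
\end{thm}

Indeed, for generic $f$ these ratios define a reflection order. The general case follows by passing to a limit, and the last assertion follows by taking inverses.

\subsection{Tight paths}

\begin{defn}
Let $o\in V$, and let $\mu\in V$ be regular and dominant. A {\em folded path} with origin $o$ and speed $\mu$ is a continuous path $\pi:[0,1]\to V$, together with times $0=t_0\le t_1\le\dots\le t_k\le t_{k+1}=1$, elements $u_0,\dots,u_k\in W$ and roots $\be_1,\dots,\be_k$, such that:
\begin{enumerate}
\item $\pi'=u_j\mu$ on $(t_j,t_{j+1})$;
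\item $u_j=s_{\be_j}u_{j-1}$ and $\be_j^\vee(u_{j-1}\mu)<0$;
\item the {\em level} $\be_j^\vee(\pi(t_j)-o)$ of each fold is positive;
\item $\pi(0)-o$ lies in the interior of $\De$, and $\pi(1)-o$ lies in the interior of some chamber $w\De$.
\end{enumerate}
If levels are also allowed to be zero, we speak of a {\em weak path}.
\end{defn}

The {\em type} of $\pi$ is the triple $a=(a_1,a_2,a_3)=(u_0,w^{-1}u_k,w)$. We put
$$
\iota(a)=\ell(a_1)-\ell(a_2)-\ell(a_3),\qquad c(a)=a_3a_2a_1^{-1}=s_{\be_k}\cdots s_{\be_1}.
$$
We write $b\preceq a$ if $b_1\le a_1$, $b_2\ge a_2$ and $b_3\ge a_3$.

Call $\pi$ {\em generic} if $0<t_1<\dots<t_k<1$, the points $\pi(t_j)-o$ are regular, and $\pi-o$ never lies on two root hyperplanes at once. Any folded path becomes generic after a small change of the times $t_j$ and a small translation. This does not affect $k$ or the type.

For a generic path let $w(t)\De$ be the chamber containing $\pi(t)-o$, and put $d(t)=w(t)^{-1}u_j$ for $t\in(t_j,t_{j+1})$. The projection of $\pi-o$ to $\De$ has velocity $d(t)\mu$. When $\pi-o$ crosses a root hyperplane, $d$ is replaced by $s_\al d<d$ with $\al$ simple. At a fold, $d$ is replaced by $s_\be d<d$, where $\be=w(t_j)^{-1}\be_j$ is positive by (3). We call the fold a {\em cover} if the length of $d$ drops by exactly one.

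\begin{lem}\label{count}
A folded path of type $a$ has $k\le\iota(a)$ folds. For a generic path, equality holds if and only if every fold is a cover and $\pi-o$ crosses no root hyperplane twice.
\end{lem}

\begin{proof}
We may assume that $\pi$ is generic. The total drop in the length of $d$ is $\ell(a_1)-\ell(a_2)$. Each fold contributes at least $1$ and each crossing exactly $1$. There are at least $\ell(w)$ crossings, and exactly $\ell(w)$ if and only if no hyperplane is crossed twice.
\end{proof}

In particular $k\le N$, where $N$ is the number of positive roots. We call a folded path {\em tight} if $k=\iota(a)$.

\begin{lem}\label{auto}
Suppose that $\iota(a)=r$ and that $c(a)$ fixes no nonzero vector. Then every folded path of type $b\preceq a$ is tight.
\end{lem}

\begin{proof}
Join each $a_i$ to $b_i$ by a chain of covers. The three chains have $j=r-\iota(b)$ steps in total, so $c(a)$ is the product of $c(b)$ and $j$ reflections. If the path has $k$ folds, then $c(a)$ is a product of $k+j$ reflections. A product of fewer than $r$ reflections fixes a nonzero vector. Hence $k\ge r-j=\iota(b)$, and Lemma \ref{count} gives equality.
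\end{proof}

\subsection{From tight paths to tensor products}

Let $\mu$ be a dominant weight, possibly singular. Give $W\mu$ the Bruhat order of $W/W_\mu$, where in this subsection $W_\mu$ denotes the stabilizer of $\mu$ in $W$. Thus $\mu$ is the least element. A {\em $t$-step} $\kappa\to\kappa'$ is a cover $\kappa>\kappa'=s_\be\kappa$ in $W\mu$ with $t\be^\vee(\kappa)\in\Z$. An {\em LS path} of shape $\mu$ is a piecewise linear path on $[0,1]$ with velocities in $W\mu$, such that at every break time $t$ a sequence of $t$-steps leads from the incoming velocity to the outgoing one.

\begin{thm}[Littelmann \cite{L1,L2}]\label{LR}
For dominant weights $\la,\mu,\nu$, the product $V_\la\otimes V_\mu$ contains $V_\nu$ if and only if some LS path of shape $\mu$ goes from $\la$ to $\nu$ inside $\De$.
\end{thm}

To treat singular $\mu$ we need the following known compatibility, for which we include a proof.

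\begin{lem}\label{quot}
Suppose that $u>u'=s_\be u$ is a cover in $W$ and that $t\be^\vee(u\mu)\in\Z$. Then a (possibly empty) sequence of $t$-steps leads from $u\mu$ to $u'\mu$.
\end{lem}

\begin{proof}
We use induction on $\ell(u)$. Choose a simple reflection $s=s_\al$ with $su<u$. If $u'=su$, then either $u\mu=u'\mu$ or $u\mu\to u'\mu$ is a $t$-step. Otherwise the lifting property \cite{BB} gives $su'<u'$, and $su>su'$ is a cover satisfying the hypothesis. So there are $t$-steps
$$
su\mu=\kappa_0\to\dots\to\kappa_m=su'\mu .
$$
Put $n_i=\al^\vee(\kappa_i)$; then $n_0,n_m\ge0$. Let $\bar\kappa_i$ be the element of $\{\kappa_i,s\kappa_i\}$ on which $\al^\vee\le0$. Since $\bar\kappa_0=u\mu$ and $\bar\kappa_m=u'\mu$, it suffices to join $\bar\kappa_i$ to $\bar\kappa_{i+1}$.

If $n_i,n_{i+1}\le0$, use the given step. If $n_i,n_{i+1}>0$, apply $s$ to it. If $n_i\le0<n_{i+1}$, then the lifting property gives $\kappa_i=s\kappa_{i+1}$, so $\bar\kappa_i=\bar\kappa_{i+1}$; note that $tn_i\in\Z$ in this case.

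Finally suppose that $n_i>0\ge n_{i+1}$. As $n_m\ge0$, either some $n_j$ vanishes or the preceding case occurs at some index $j$. In both cases $tn_j\in\Z$. The vectors $t\kappa_0,\dots,t\kappa_m$ are congruent modulo $Q$, so $tn_i\in\Z$. Hence $s\kappa_i\to\kappa_i\to\kappa_{i+1}$ is a sequence of $t$-steps.
\end{proof}

\begin{lem}\label{limit}
Let $\la,\mu,\nu$ be dominant weights, and let $\pi_n$ be tight paths with origins $o_n$ and speeds $\mu_n\to\mu$. Suppose that $\pi_n(0)-o_n\to\la$, that the projection of $\pi_n(1)-o_n$ to $\De$ tends to $\nu$, and that the distance from the levels of $\pi_n$ to $\Z$ tends to zero. Then $V_\nu\subset V_\la\otimes V_\mu$.
\end{lem}

\begin{proof}
We may assume that the $\pi_n$ are generic. Project $\pi_n-o_n$ to $\De$. By Lemma \ref{count} the values of $d(t)$ form a chain of covers $d_0>d_1>\cdots$, say $d_j=s_{\ga_j}d_{j-1}$ with $\ga_j$ positive. After passing to a subsequence, the chain is independent of $n$ and the times of its steps converge to numbers $\tau_1\le\tau_2\le\cdots$.

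The limit is a path $p$ from $\la$ to $\nu$ inside $\De$. Each number $\ga_j^\vee(p(\tau_j))$ is an integer, because it is a limit of levels for a fold and is zero for a crossing. We have
$$
p(\tau_j)=\la+\tau_jd_{j-1}\mu+\sum_{i<j}\tau_i\,\ga_i^\vee(d_{i-1}\mu)\,\ga_i .
$$
Applying $\ga_j^\vee$ and using induction on $j$, we get $\tau_j\ga_j^\vee(d_{j-1}\mu)\in\Z$ for all $j$. By Lemma \ref{quot}, $p$ is an LS path, and Theorem \ref{LR} applies.
\end{proof}

\section{Paths of maximal area}

Let $\nu^*$ denote the dominant element of $-W\nu$.

\begin{prop}\label{rigid}
Fix a regular dominant vector $\mu\in V$. For almost every pair $(\la,\nu)$ with $(\la,\mu,\nu^*)\in\P(G)$, there is a generic tight path with origin $0$ and speed $\mu$, going from $\la$ to a point of $W\nu$, which has exactly $r$ folds and whose roots $\be_1,\dots,\be_r$ are linearly independent.
\end{prop}

\begin{proof}
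We may assume that $\la$ and $\nu$ are regular. Consider the set of weak paths from $\la$ to $W\nu$ with origin $0$, speed $\mu$ and at most $N$ folds. It is compact, since the $u_j$ and $\be_j$ range over a finite set and the conditions on the times are closed. It is nonempty. For a rational triple this follows by applying Theorem \ref{LR} to a multiple lying in $Tens(G)$ and scaling back, and in general it follows by passing to a limit.

The function $h(x)=\max_{w\in W}\<w\rho,x\>$ is convex and $W$-invariant. Choose $\pi$ in our set maximizing the area
$$
A(\pi)=\int_0^1h(\pi(t))\,dt .
$$
A fold of level zero can be removed by reflecting the rest of the path in its hyperplane. A fold at time $0$ or $1$ can be deleted. These operations preserve $A$, so we may assume that $\pi$ is a folded path with $0<t_j<1$. By Lemma \ref{count}, $\pi$ has maximal area among all folded paths from $\la$ to $W\nu$.

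Except at finitely many times, $\pi(t)$ lies in a unique chamber $w(t)\De$. Then $\rho(t)=w(t)\rho$ is the gradient of $h$ at $\pi(t)$. Put $q(\tau)=\int_\tau^1\rho(t)\,dt$.

\smallskip
{\em Step 1: changing the times.} A group of consecutive folds occurring at the same time $\tau$ changes the velocity by a vector $v$ which is a positive combination of their roots. Since the levels are positive, $\<\rho(t),v\>>0$ for $t$ near $\tau$. Moving the group to the time $\tau-\eps$ adds $\phi(t)v$ to the path, where $\phi(t)=(t-\tau+\eps)_+-(t-\tau)_+$. It moves the endpoint by $\eps v$. For small $\eps\ne0$ of either sign, the function $\phi-\eps\mathbf 1_{t>\tau}$ is nonnegative, nonzero and supported near $\tau$.

Now move several groups, with jumps $v_i$ at times $\tau_i$, by small amounts $\eps_i$ which are not all zero, keeping the folds in order. The result is a folded path $\tilde\pi$, and the convexity of $h$ gives
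\begin{equation}\label{gain}
A(\tilde\pi)-A(\pi)>\sum_i\eps_i\<q(\tau_i),v_i\>.
\end{equation}
If $\sum\eps_iv_i=0$, then $\tilde\pi$ has the same endpoints as $\pi$, so the right side of \eqref{gain} must be negative.

\smallskip
{\em Step 2: the jumps form a basis.} Let $\tau_1<\dots<\tau_m$ be the distinct fold times and $v_1,\dots,v_m$ the total jumps of the velocity. A linear relation among the $v_i$, used with both signs, would contradict Step 1. So the $v_i$ are independent. Moreover
$$
w\nu-\la-u_0\mu=\sum_i(1-\tau_i)v_i .
$$
The $v_i$ belong to a finite set depending only on $\mu$. Hence $m=r$ for almost every $(\la,\nu)$.

The path is now determined by $\la$, $w\nu$ and finitely many discrete data, and translating $\la$ and $w\nu$ by the same vector translates the path. So for almost every $(\la,\nu)$ the points $\pi(\tau_i)$ are regular and $\pi$ never lies on two root hyperplanes at once.

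\smallskip
{\em Step 3: each jump is a single cover.} Choose $p\in V$ with $\<q(\tau_i)-p,v_i\>=0$ for all $i$. When the endpoint is preserved, we may replace $q$ by $q-p$ in \eqref{gain}.

Fix $i$ and put $f=\<q(\tau_i)-p,\cdot\>$. We use the positive system of the chamber containing $\pi(\tau_i)$. At time $\tau_i$ the direction descends in the corresponding Bruhat order. By Theorem \ref{dyer} we may replace the folds at $\tau_i$, without changing the path, by a chain of covers with positive roots $\ga_1,\dots,\ga_n$ for which $f(\ga_j)/\<\rho(\tau_i),\ga_j\>$ is weakly decreasing. We have $v_i=\sum m_j\ga_j$ with all $m_j>0$, and $f(v_i)=0$. Hence $f(\ga_1)\ge0$.

Suppose that $n\ge2$. Move the first fold earlier than the others by a small $\eps>0$. Then restore the endpoint by moving the $r$ whole groups, which is possible by Step 2. The right side of \eqref{gain} equals $\eps m_1f(\ga_1)\ge0$, a contradiction. So $n=1$. Thus $\pi$ is generic and has $r$ folds, which are covers with independent roots.

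\smallskip
{\em Step 4: no hyperplane is crossed twice.} Suppose that $\pi$ crosses $\{\ga^\vee=0\}$ at consecutive times $t'<t''$. Choose the sign of $\ga$ so that $\ga^\vee(\pi)<0$ between them. For small $\eps>0$, reflect the corresponding arc of $\pi$ lying in $\{\ga^\vee\le\eps\}$ in the hyperplane $\{\ga^\vee=\eps\}$. This creates two folds of level $\eps$ and changes the other levels by $O(\eps)$. So we obtain a folded path with the same endpoints. On the arc, $h(\pi(t))$ is replaced by
$$
h(s_\ga\pi(t)+\eps\ga)=h(\pi(t)-\eps\ga)\ge h(\pi(t))-\eps\<\rho(t),\ga\>.
$$
On $(t',t'')$ the number $\<\rho(t),\ga\>$ is negative, and the rest of the arc takes time $O(\eps)$. So the area increases, a contradiction.

By Lemma \ref{count}, $\pi$ is tight.
\end{proof}

A product of reflections in $r$ independent roots fixes no nonzero vector. Hence the type of the path in Proposition \ref{rigid} satisfies the hypotheses of Lemma \ref{auto}.

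\section{Moving the origin}\label{moving}

Call a weak path {\em integral} if $\be_j^\vee(\pi(t_j))\in\Z$ for all $j$, so that every fold takes place on a wall. The origin need not be a special vertex. Let $g\in W_{aff}$ be the product of the reflections in these walls, with the last fold on the left. The linear part of $g$ is $c(a)$, and $\pi(1)=g(\pi(0)+u_0\mu)$. If $\pi(1)=o+w\nu$, we therefore have
\begin{equation}\label{start}
\pi(0)=g^{-1}(o+w\nu)-u_0\mu .
\end{equation}
We call $(g,u_0,w)$ the {\em data} of $\pi$. The data determine the type.

Fix regular dominant vectors $\mu,\nu$, a vector $z\ne0$ and a point $o_0$. Put $o_s=o_0+sz$ for $0\le s\le1$. We assume the following {\em general position}.
\begin{itemize}
\item The point $o_0$ lies on no wall, and no $o_s$ lies on two walls. Only finitely many $o_s$ lie on a wall.
\item If $o_s$ lies on a wall, then for all $g\in W_{aff}$ and $u,w\in W$ the segment from $g^{-1}(o_s+w\nu)-u\mu$ to $g^{-1}(o_s+w\nu)$ has its endpoints on no wall and meets no intersection of two walls.
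\end{itemize}
The first condition holds for almost every $o_0$. Given $o_0$, the second holds for almost every $\nu$.

\begin{prop}\label{slide}
Let $\pi_0$ be an integral folded path of type $a$, with origin $o_0$ and speed $\mu$, ending in $o_0+W\nu$. Then there are integral weak paths $\pi_s$, with origin $o_s$ and speed $\mu$, ending in $o_s+W\nu$, with the following properties.
\begin{enumerate}
\item The type of $\pi_s$ is $\preceq a$, and $\pi_s$ is a folded path for all but finitely many $s$.
\item The data of $\pi_s$ change only finitely many times, and the point $x_s=\pi_s(0)$ depends continuously on $s$.
\item The family continues until $s=1$, or until $x_s-o_s$ reaches the boundary of $\De$.
\end{enumerate}
\end{prop}

\begin{proof}
If $o_s$ lies on no wall, then an integral weak path has positive levels, so it is a folded path and has at most $N$ folds. Suppose that integral folded paths with the same data exist for parameters tending to $s$, and that $x_s-o_s$ is regular. By compactness there is an integral weak path with these data at the parameter $s$.

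It remains to continue a weak path $\pi$ at the parameter $s$ to all $s'>s$ close to $s$. We do this in three steps. The first two may change the data, but they keep $\pi(0)$ and do not increase the type.

\smallskip
(a) Suppose that $o_s$ lies on a wall $H$, defined by a positive root $\ga$, and that $\pi$ meets $H$. The path is obtained from one of the segments in the general position assumption by applying elements of $W_{aff}$ to its pieces. So it meets $H$ at finitely many interior times, and at these times it lies on no other wall. It starts on the positive side of $H$.

These times cut $\pi$ into arcs. Keep the first arc, and replace some of the others by their mirror images in $H$, so that the new path changes sides exactly once. If $o_{s'}$ is on the positive side of $H$, let it change sides at the first meeting with $H$. Otherwise let it change sides at the last meeting. At each of the remaining meetings the new path has a fold on $H$, made from the side opposite to $o_{s'}$. These folds have positive level with respect to $o_{s'}$. The other folds keep their levels, because $H$ passes through $o_s$, and they still take place on walls.

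The elements $a_1$ and $a_2$ are unchanged. The new path ends on the negative side of $H$, so $a_3=w$ is replaced by the larger of $w$ and $s_\ga w$. Thus the type does not increase.

\smallskip
(b) Delete the folds at times $0$ and $1$, if there are any. Deleting a fold at time $0$ lowers $a_1$, and deleting a fold at time $1$ raises $a_2$. So the type strictly decreases.

\smallskip
(c) We now keep the data fixed and start the path for $s'$ at the point given by \eqref{start}. We treat the break points of $\pi$ in order. Let $p=\pi(\tau)$ be one of them, and use $p$ as the zero of coordinates. The reflections in the walls through $p$ generate the Weyl group $W'=W_p$. Declare $\be\in R_p$ positive if $\be^\vee(p-o_{s'})>0$; this does not depend on $s'$ near $s$. The incoming and outgoing velocities are $x\eta$ and $x'\eta$, where $\eta$ is regular and dominant for this positive system and $x,x'\in W'$. The conditions on the folds at $p$ say that $x>x'$.

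The incoming line for $s'$ has the form $t\mapsto x(b+(t-\tau)\eta)$ with $b$ small. The line $b+(t-\tau)\eta$ crosses the wall of a positive root $\ga$ at the time
$$
\tau-\<b,\ga\>/\<\eta,\ga\> .
$$
By Theorem \ref{dyer} there is a chain $x=x_0>\dots>x_m=x'$, with $x_i=x_{i-1}s_{\ga_i}$, along which these times weakly increase. Follow $x_i(b+(t-\tau)\eta)$ from the $i$-th of these times to the next. The resulting path is continuous, and it folds on walls through $p$. The root of its $i$-th fold is $-x_{i-1}\ga_i$. This root is positive, and it is negative on the incoming velocity $x_{i-1}\eta$. So these are legitimate folds of positive level. The product of their reflections is $x'x^{-1}$, as it was for $\pi$. Hence $g$ is unchanged, and the new path ends at $o_{s'}+w\nu$.

\smallskip
Step (a) occurs only finitely often, and so does step (b), since it lowers the type. Between these events $x_s$ is given by \eqref{start} with fixed data. This proves the proposition.
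\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{hull}}\label{proofs}

It is convenient to replace the third weight by its dual. So let $\la,\mu,\nu$ be dominant weights with $\la$ regular, $(\la,\mu,\nu^*)\in\P(G)$ and $\la+\mu-\nu\in Q$. We look for $\de$ such that $V_\nu\subset V_{\la+\de}\otimes V_\mu$.

\subsection{A vertex attached to the triple}

The cone $\P(G)$ is convex with nonempty interior. So we can choose regular triples $(\la_n,\mu_n,\nu_n)\to(\la,\mu,\nu)$ to which Proposition \ref{rigid} applies. The roots of the resulting path form a basis of $V$. Hence there is a vector $y_n$, bounded independently of $n$, such that the translate of the path by $y_n$ is integral. This translate $\pi^n$ has origin $y_n$.

After passing to a subsequence, we may assume that $y_n\to y$ and that the data $(g,u_0,w)$ of $\pi^n$ do not depend on $n$. Let $a$ be the common type. In the limit, \eqref{start} becomes
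\begin{equation}\label{anchor}
g^{-1}(y+w\nu)-u_0\mu=y+\la .
\end{equation}
For any data satisfying \eqref{anchor}, let $c$ be the linear part of $g$. Reducing \eqref{anchor} modulo $Q$ gives $c^{-1}y-y\equiv\la+\mu-\nu\equiv0$. By \eqref{stab},
\begin{equation}\label{inWy}
c\in W_y .
\end{equation}
The element $c(a)$ fixes no nonzero vector. So $R_y$ has rank $r$, which means that $y$ is a vertex.

If $y$ is special, then the levels of $\pi^n$ approach integers, and Lemma \ref{limit} gives $V_\nu\subset V_\la\otimes V_\mu$. Both theorems then hold with $\de=0$. From now on we assume that $y$ is not special.

\begin{prop}\label{step}
Let $y+z$ be a special vertex of an alcove containing $y$. Suppose that $\la+z'-z$ is dominant for every $z'\in W_yz$. Then $V_\nu\subset V_{\la+z'-z}\otimes V_\mu$ for some $z'\in W_yz$.
\end{prop}

\begin{proof}
Fix $0<\theta<1/2$. Since $\la$ is regular, the points $\la+s(z'-z)$, for $0\le s\le1-\theta$ and $z'\in W_yz$, form a compact subset of the interior of $\De$.

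Take $n$ large. The path $\pi^n$ is generic, so after a small change of $y_n$ and $\nu_n$ there is still an integral folded path with the same data. We may therefore assume the general position of section \ref{moving} for $o_0=y_n$, $z$, $\mu_n$ and $\nu_n$. Put
$$
\eps=|y_n-y|+|\mu_n-\mu|+|\nu_n-\nu| .
$$
This number is as small as we wish. Apply Proposition \ref{slide}.

We claim that, if $\eps$ is small enough in terms of $\theta$, then the data of $\pi_s$ satisfy \eqref{anchor} for all $s\le1-\theta$ for which $\pi_s$ is defined. To data $(g,u_0,w)$ associate the isometry
$$
F(x)=g^{-1}(x+w\nu)-u_0\mu ,
$$
formed with the integral weights $\mu$ and $\nu$. It is an automorphism of the simplicial complex which preserves the set of special vertices. By \eqref{start},
\begin{equation}\label{close}
|x_s-F(y+sz)|\le\eps .
\end{equation}
Suppose that the data change at $s\le1-\theta$, and that $F$ is replaced by $F'$. Since $x_s$ is continuous, $|F(y+sz)-F'(y+sz)|\le2\eps$.

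The points $F(y+sz)$ and $F'(y+sz)$ lie at the same fraction $s$ of two edges, each running from a nonspecial vertex to a special one. If $F(y)\ne F'(y)$, then these two points are distinct for every $s\in[0,1-\theta]$. There are only finitely many edges up to translation, so the distance between them is then bounded below in terms of $\theta$. For small $\eps$ we conclude that $F(y)=F'(y)$. Initially $F(y)=y+\la$, so the claim follows.

By the claim and \eqref{inWy}, $F(y+sz)=y+\la+sz'$ with $z'=c^{-1}z\in W_yz$. By \eqref{close},
$$
|x_s-o_s-(\la+s(z'-z))|\le2\eps .
$$
So $x_s-o_s$ stays in the interior of $\De$, and the family continues up to $s=1-\theta$.

Choose $s\in[1-2\theta,1-\theta]$ such that $\pi_s$ is a folded path. Its type is $\preceq a$, so it is tight by Lemma \ref{auto}. It is integral, and its origin is within $2\theta|z|+\eps$ of the point $y+z\in P$. Hence its levels are close to integers. Now let $\theta$ and $\eps$ tend to zero along a sequence on which $z'$ is constant. The vector $\la+z'-z$ is a weight, because $y+z$ and $y+z'$ are special vertices. Lemma \ref{limit} completes the proof.
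\end{proof}

\subsection{The size of the correction}

\begin{lem}\label{small}
There is a special vertex $y+z_0$ of an alcove containing $y$ such that $z'-z$ is small for all $z,z'\in W_yz_0$.
\end{lem}

\begin{proof}
For any choice of $z_0$, the points $y+z$ with $z\in W_yz_0$ form an orbit of the stabilizer of $y$ in $W_{aff}$. So their differences lie in $Q$. Each of these points shares an alcove with $y$, so $|\be^\vee(z)|\le1$ for all roots $\be$. This proves the lemma for the classical groups.

For the exceptional groups, identify the vertices of an alcove with the nodes of the affine Dynkin diagram, each vertex corresponding to the opposite wall. Let $v=y+z_0$. The reflection in the wall opposite to $v$ moves $v$ by a short root; in the simply-laced case all roots count as short. Delete the node $y$, and let $\Gamma$ be the component containing $v$.

If $\Gamma$ is a chain of simple bonds with $v$ at one end, then $W_yz_0$ is the set of vertices of a regular simplex, and all its nonzero differences are short roots. Inspection of the diagrams shows that $v$ can be chosen in this way for every nonspecial node in types $G_2$, $E_6$ and $E_7$. (In type $E_7$, if $y$ is adjacent in the diagram to a special node, choose that node.)

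In each of the types $F_4$ and $E_8$ there is exactly one other case. There $\Gamma$ has the Coxeter type $B_4$, respectively $D_8$, and $v$ is the end node corresponding to the vector representation. Then $W_yz_0$ is the set of vertices of a cross-polytope. Its nonzero differences are short roots or have twice the squared length of a short root. In type $F_4$, the elements of $Q$ of the latter length are the long roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be the element of $W_yz_0$ on which $\al^\vee\le0$ for all positive roots $\al\in R_y$. Let $z'\in W_yz$ and put $\de=z'-z$. Then $\de$ is small. It lies in $Q$ and is a nonnegative combination of positive roots, so it is a sum of positive roots.

Let $\al$ be a simple root. If $\al\in R_y$, then $\al^\vee(z)\le0$ and $\al^\vee(z')\ge-1$, so $\al^\vee(\de)\ge-1$. If $\al\notin R_y$, then $y+z$ and $y+z'$ both lie in the closed strip between consecutive $\al$-walls which contains $y$. So again $\al^\vee(\de)\ge-1$. As $\la$ is a regular weight, $\la+\de$ is dominant. Now apply Proposition \ref{step}.
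\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Here $\la+\de$ is dominant for every small $\de$, so Proposition \ref{step} applies to every $z\in W_yz_0$. Given a linear functional $f$, choose $z$ minimizing $f$ on this orbit. We obtain a small $\de$ with $f(\de)\ge0$ and $V_\nu\subset V_{\la+\de}\otimes V_\mu$. Thus no hyperplane strictly separates $0$ from the finite set of all such $\de$.
\end{proof}

\section{Consequences, and congruences for $F_4$}\label{conseq}

We use the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. For dominant $\la$ and $\la+\de$, the multiplicity of $V_{\la+\de}$ in $V_\la\otimes V_\kappa$ is the dimension of the space of vectors of weight $\de$ in $V_\kappa$ killed by $e_\al^{\al^\vee(\la)+1}$ for every simple root $\al$.

\begin{proof}[Proof of Corollary \ref{adjoint}]
Take $\de$ from Theorem \ref{main}, and let $\kappa$ be the dominant element of $W\de$. An extremal vector of weight $\de$ in $V_\kappa$ is killed by $e_\al^{j}$ for $j>\max(0,-\al^\vee(\de))$. Since $\la+\de$ is dominant, the formula gives $V_{\la+\de}\subset V_\la\otimes V_\kappa$. Hence $V_\la\otimes V_\mu\otimes V_\nu$ contains $V_\kappa^*$, whose highest weight $\kappa^*$ is small. In type $E_8$ the dominant vectors of squared length $0$, $2$ and $4$ are the highest weights of the representations of dimensions $1$, $248$ and $3875$.
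\end{proof}

\begin{cor}
Let $G$ be exceptional. Let $\kappa$ be the highest root if $G\ne E_8$, and the dominant weight of squared length $4$ if $G=E_8$. Then
$$
\big(\P(G)+(3\rho,\kappa,3\rho)\big)\cap\La\subset Tens(G).
$$
\end{cor}

\begin{proof}
Let $\si$ belong to the left side. Since $(\rho,0,\rho)\in\P(G)$, the triple $(\la,\mu,\nu)=\si-(2\rho,\kappa,2\rho)$ lies in $\P(G)\cap\La$, and $\la$ is regular. So $(\la+\de,\mu,\nu)\in Tens(G)$ for some small $\de$.

The weight $2\rho-\de$ is dominant, and $\de$ is a weight of $V_\kappa$. For a simple root $\al$, the operator $e_\al^{3-\al^\vee(\de)}$ sends the weight $\de$ to a weight on which $\al^\vee$ equals $6-\al^\vee(\de)\ge4$. There is no such weight in $V_\kappa$. Hence $V_{2\rho}\subset V_{2\rho-\de}\otimes V_\kappa$, that is, $(2\rho-\de,\kappa,2\rho)\in Tens(G)$. The sum of the two triples is $\si$, and $Tens(G)$ is a semigroup.
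\end{proof}

\begin{proof}[Proof of Proposition \ref{F4}]
Number the simple roots as in \cite{Bou}, so that $\al_2$ is long and $\al_3$ is short. They generate a Levi subgroup $L$ of type $B_2$. Put
$$
\nu=2\varpi_2-\al_2-\al_3=\varpi_1+\varpi_2+\varpi_4 .
$$
For $n\ge1$, the difference $2n\varpi_2-n\nu$ is a combination of $\al_2$ and $\al_3$. So the vectors of weight $n\nu$ in $V_{n\varpi_2}\otimes V_{n\varpi_2}$ lie in the tensor product of the two $L$-modules generated by the highest weight vectors, and they are killed by $e_{\al_1}$ and $e_{\al_4}$. The multiplicity of $V_{n\nu}$ can therefore be computed in $L$.

Both $\varpi_2$ and $\nu$ restrict to the long fundamental weight $\varpi$ of $B_2$. By \cite[Theorem 1.3]{KM1}, the triple $(n\varpi,n\varpi,n\varpi)$ lies in $Tens(Sp(4,\C))$ if and only if $n$ is even. All representations of $F_4$ are self-dual, so $n(\varpi_2,\varpi_2,\nu)\in Tens(F_4)$ if and only if $n$ is even. On the other hand, a finite union of sets defined by linear inequalities contains either all large multiples of a given triple or only finitely many of them.
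\end{proof}

\end{document}
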